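\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\cut}{\operatorname{cut}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em}

\title{Brake orbits in even potential wells without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

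\begin{document}
\begin{abstract}
We study brake orbits of prescribed energy for a natural Hamiltonian system with $n$ degrees of freedom. The potential is even and its well is a ball; no convexity, dynamical convexity or pinching is assumed. If the prime brake orbits are nondegenerate, we prove that either there are infinitely many of them, or there are at least $n$ and all pass through the origin. The iterates may be degenerate. When they are not, the number of brake orbits is $n$ or infinity. Degenerate prime orbits are also admitted, provided they satisfy one index inequality.
\end{abstract}
\maketitle

\section{Introduction and main result}

Seifert's problem asks how many periodic oscillations a potential well must carry at a given energy.

Let $n\ge2$, let $g$ be a Riemannian metric on $\R^n$, and consider
\begin{equation}\label{eq:system}
 \nabla_t\dot q+\nabla V(q)=0,\qquad \tfrac12|\dot q|^2+V(q)=E.
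\end{equation}
A \emph{brake orbit} is a nonconstant solution $y$ with $\dot y(0)=\dot y(\tau)=0$ for some $\tau>0$, which we take minimal. It is even and $2\tau$-periodic, and it oscillates between two different points of $\{V=E\}$. Brake orbits are counted by their images. We call $y$ \emph{symmetric} if $y(t+\tau)=-y(t)$; in that case $y(\tau/2)=0$.

The \emph{chords} $y^m=y|_{[0,m\tau]}$, $m\ge1$, are critical points of
\begin{equation}\label{eq:action}
 S(\gamma)=\int_0^T\Bigl(\tfrac12|\dot\gamma|^2+E-V(\gamma)\Bigr)dt
\end{equation}
on the space of paths with free endpoints and free duration $T$. Write $i(y^m)$ and $\nu(y^m)$ for the Morse index and the nullity. The chord is \emph{nondegenerate} if $\nu(y^m)=0$, and $y^1$ is the \emph{prime} chord. Let $\beta_y(\theta)$ be the index of the usual second variation along $y|_{[0,2\tau]}$ on complex vector fields with $\xi(t+2\tau)=e^{i\theta}\xi(t)$. We shall see in Lemma~\ref{lem:growth} that $i(y^1)\le\beta_y(0+)$ always holds. We say that $y$ is \emph{flat} if
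\[
 i(y^1)+\nu(y^1)>\beta_y(0+).
\]
Thus an orbit with a nondegenerate prime chord is never flat.

Our assumptions are the following.
\begin{itemize}
\item[(V1)] The data $g$ and $V$ are invariant under $\sigma(q)=-q$, and $\sigma(D)=D$ for the set $D$ in (V2).
\item[(V2)] $g$ and $V$ are smooth, $D$ is a component of $\{V\le E\}$ homeomorphic to a closed $n$-ball, and $\nabla V\ne0$ on $D\cap\{V=E\}$.
\item[(V3)] No brake orbit in $D$ is flat.
\end{itemize}

In 1948, Seifert~\cite{Seifert} found one brake orbit in an analytic well satisfying (V2), and conjectured that there are at least $n$. Under pinching conditions this bound was obtained by van Groesen~\cite{vG}, Szulkin~\cite{Szulkin}, and Ambrosetti, Benci and Long~\cite{ABL}. For even strictly convex systems, Long, Zhang and Zhu~\cite{LZZ} found two orbits, and Liu and Zhang~\cite{LZ2} found $n$. The sharper question, an analogue of the Hofer--Zehnder conjecture, is whether the number must be $n$ or infinity.

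The closest results are those of Gao and Li~\cite{GL1,GL2}, which follow the work of \c Cineli, Ginzburg and G\"urel~\cite{CGG} on closed Reeb orbits; see also \cite{KKK,LX}. For a centrally symmetric, real dynamically convex hypersurface, \cite[Theorem~B]{GL1} gives $n$ symmetric brake orbits in the finite case, and the alternative ``$n$ or infinity'' when all chords are nondegenerate. These results assume a lower bound on the index of every chord. A potential well need not satisfy it: the short orbit across the neck of a dumbbell is the typical obstacle. Without convexity, Giamb\`o, Giannoni and Piccione proved the existence of two brake orbits~\cite{GGP1}, and their preprint~\cite{GGP2} states the lower bound $n$. Those statements concern neither the symmetry of the orbits nor their exact number, and we do not use them.

We remove every convexity assumption from the even case.

\begin{theorem}\label{thm:main}
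Assume \textup{(V1)--(V3)}. Then either $D$ contains infinitely many brake orbits, or all of the following hold.
\begin{enumerate}
\item At least $n$ brake orbits in $D$ are symmetric, and so pass through the origin.
\item Every brake orbit with $\nu(y^1)=0$ is symmetric and has $i(y^1)\ge n+1$.
\item If all chords are nondegenerate, then $D$ contains exactly $n$ brake orbits.
\end{enumerate}
\end{theorem}

In particular, a nondegenerate even well has $n$ or infinitely many brake orbits. By (ii), one nondegenerate prime chord which misses the origin, or which has index at most $n$, forces infinitely many. The theorem falls short of the full even case of Seifert's conjecture in one respect: we cannot treat wells containing a flat orbit; see Remark~\ref{rem:scope}.

\subsection*{Sketch of proof of Theorem 1.1}
Suppose that there are finitely many brake orbits. Let $B(t)$ be the mod~$2$ cohomology of the path space relative to $\{S<t\}$. Its dimension $b(t)$ is bounded and equals $1$ for small $t$. Time reversal gives the Smith inequality $b(t)\le b(2t)$. As in \cite{CGG,GL1}, the aim is to prove $b\equiv1$.

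Those papers use an index gap on both sides of a recurrence time, followed by an Euler characteristic count. Here only one side is available. Just below a recurrence time, every class has the least degree that the nearby chords allow (Lemma~\ref{lem:gap}). We cut paths to define a product on the groups $B(t)$, of Goresky--Hingston type~\cite{GH}, and show that no such class is annihilated by all the classes at a later recurrence time (Lemma~\ref{lem:multiplier}).

The new step is a descent. Multiplication on both sides commutes with time reversal. It follows that injectivity of multiplication at the level $2t$ implies both injectivity at the level $t$ and the equality $b(t)=b(2t)$ (Lemma~\ref{lem:descent}). Repeated halving yields $b\equiv1$. It also yields an action interval, shorter than every prime action, across which the degree of $B(t)$ rises by $n$. Evenness allows a rise of at most one at each critical value, and this gives $n$ different orbits.

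Section~\ref{sec:prelim} contains the Morse theory, the index estimates and the algebra. Section~\ref{sec:proof} contains the descent and the count.

\section{Some preliminaries}\label{sec:prelim}

In this section we assume (V2), and (V3) from Lemma~\ref{lem:recurrence} on. Cohomology has coefficients in $\F=\Z/2$.

\subsection{The variational framework}

Put $U=E-V$. For small $\epsilon\in(0,1)$, the set $D\cap\{U<\epsilon\}$ is a collar of $\partial D$ with coordinate $\rho=-U$. We replace the exterior of $D$ by a cylinder:
\[
 M=D\cup\bigl(\partial D\times[0,\infty)\bigr),\qquad U=-\rho\ \text{ on the cylinder}.
\]
Give $M$ a metric which equals $g$ near $D$ and is a product for large $\rho$. The brake orbits in $D$ are unchanged. Let $Y=-f(\rho)\partial_\rho$, where $f\ge0$ is smooth, vanishes for $\rho\le-\epsilon/2$, and equals $1+\rho$ for $\rho\ge-\epsilon/4$. Then $\nabla Y$ is bounded, and for some $c_0>0$,
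\begin{equation}\label{eq:Y}
 dU(Y)+U\ge c_0\quad\text{on }M.
\end{equation}

Let $\Omega=H^1([0,1],M)\times(0,\infty)$, where $(x,T)$ stands for the path $\gamma(t)=x(t/T)$. The $H^1$-metric and $(d\log T)^2$ make $\Omega$ a complete Hilbert manifold. The functional \eqref{eq:action} is smooth on $\Omega$ and reads
\[
 S(x,T)=\frac{K(x)}T+TP(x),\qquad
 K(x)=\frac12\int_0^1|x'|^2,\quad P(x)=\int_0^1U(x).
\]
The next lemma uses the contact-type argument of Contreras~\cite{Contreras}.

\begin{lemma}\label{lem:ps}
The critical points of $S$ are the chords of the brake orbits in $D$. The Palais--Smale condition holds at every level $c>0$.
\end{lemma}

\begin{proof}
Variations of $x$ give the equation of motion and $\dot\gamma(0)=\dot\gamma(T)=0$. The variation of $T$ gives $\frac12|\dot\gamma|^2=U(\gamma)$. This proves the first claim.

Along a Palais--Smale sequence, $K/T+TP\to c$ and $-K/T+TP\to0$. Hence $K/T$ and $TP$ both tend to $c/2$. In particular $P>0$, so the paths meet $D$, and $T$ is bounded away from zero. Moreover $\|Y\circ x\|_{H^1}\le C(1+\sqrt K)\le C'(1+\sqrt T)$. By \eqref{eq:Y},
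\[
 o(1)(1+\sqrt T)=dS[Y\circ x]\ge-CK/T+c_0T-TP.
\]
So $T$ and $K$ are bounded, and the paths remain in a compact set. The usual compactness argument for bounded duration gives a convergent subsequence.
\end{proof}

We also need paths of duration zero. Let $\bOm$ be the set of $H^1$ paths $\gamma:[0,T]\to M$ with $T\ge0$. Extend each path constantly to $[0,\infty)$, and topologize $\bOm$ by convergence of $T$ and $H^1_{\rm loc}$-convergence of the extensions. The action, restriction to subintervals, concatenation, and the time reversal $\kappa$ are continuous on $\bOm$. Write $\Omega^{<t}=\{S<t\}$. For $t>0$, excision allows us to define
\[
 B(t)=H^*(\Omega,\Omega^{<t})=H^*(\bOm,\bOm^{<t}),\qquad b(t)=\dim B(t).
\]
For $s<t$ there is a restriction map $B(t)\to B(s)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item There is $C_0>0$ such that $B(t+C_0)\to B(t)$ is zero for all $t>0$.
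\item For small $t>0$, the group $B(t)$ is one-dimensional, of degree $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a point $p$ with $U(p)<0$. For $q\in M$ define a path $\eta_q$ as follows. If $q\notin D$, descend to $D$ along the $\rho$-line with $\dot\rho=-1$. Then follow, for unit time, a fixed smooth homotopy from the inclusion $D\subset M$ to the constant $p$. This path depends continuously on $q$. On its first part the integrand of $S$ is at most $C-\rho$. Hence all its initial segments have action less than a constant $C_0$.

Prolong $\gamma$ gradually by $\eta_{\gamma(T)}$, and then wait at $p$ for a time which grows to $(|S(\gamma)|+C_0)/|U(p)|$. This deforms $\bOm$ into $\{S\le0\}$ and raises the action by less than $C_0$, which proves (i).

(ii) We first check that $\Omega^{<0}$ is weakly contractible. Given a compact family in $\Omega^{<0}$, increase $T$ until $S<-C_0$. Append $\eta_{\gamma(T)}$, and wait at $p$ for a long fixed time. Then erase everything that precedes the waiting. If the wait is long enough, the action stays negative.

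Since $S$ is convex in $T$, forgetting $T$ gives homotopy equivalences
\[
 \Omega^{<t}\simeq\cP:=\{4KP<t^2\},\qquad \Omega^{<0}\simeq\{P<0\}.
\]
Move paths by the flow of $-Y$. Along this flow $|\dot K|\le C_1K$, and $\dot P\le P-c_0$ by \eqref{eq:Y}. Choose $0<p_0<\epsilon$ with $(C_1+1)p_0<c_0$. Then $KP$ does not increase while $0\le P\le p_0$, and $P$ decreases at a definite rate. Thus $\cP_a=\cP\cap\{P<a\}$ deforms into $\{P<0\}$ and is weakly contractible for $0<a\le p_0$.

Let $\cP^+=\cP\cap\{P>p_0/4\}$. For small $t$, the oscillation of $U\circ x$ is at most $p_0/4$ on $\cP^+$. For $x\in\cP^+$ and $x_s(u)=x(su)$, $0\le s\le1$, we then have
\[
 K(x_s)\le sK(x),\qquad |P(x_s)-P(x)|\le(1-s)p_0/4\le(1-s)P(x).
\]
It follows that $x_s\in\cP$. Consider the maps of pairs
\[
 \bigl(\{U>\tfrac{p_0}4\},\{\tfrac{p_0}4<U<\tfrac{p_0}2\}\bigr)
 \to(\cP^+,\cP^+\cap\cP_{p_0/2})
 \to\bigl(M,\{U<\tfrac{3p_0}4\}\bigr)
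 \to(\cP,\cP_{p_0}).
\]
The outer maps are inclusions of constant paths, and the middle one is $x\mapsto x(0)$. The first two compose to an inclusion. The last two compose to a map homotopic, through $x_s$, to an inclusion. Both inclusions induce isomorphisms, so all three maps do. Therefore $\widetilde H^*(\cP)\cong H^*(D,\partial D)$. Since $\Omega$ is contractible, (ii) follows.
\end{proof}

\emph{From now on we suppose that $D$ contains finitely many brake orbits.} In the notation we distinguish $y$ from $\bar y(t)=y(t+\tau)$, so that each chord is $y^m$ for a unique $y$ and $m$. For odd $m$ we have $\kappa y^m=\bar y^m$. Put $a_y=S(y^1)$, so that $S(y^m)=ma_y$, and put $a_*=\min_ya_y$.

We use the following standard facts \cite{Chang,GM1}. The critical group of a chord $z$ of action $c$ is $C^*(z)=H^*(\Omega^{<c}\cup\{z\},\Omega^{<c})$. The map $B(t)\to B(s)$ is an isomorphism if $[s,t)$ contains no critical value. For $c^+$ slightly above a critical value $c$, there is an exact sequence
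\begin{equation}\label{eq:les}
 \cdots\to B^k(c^+)\to B^k(c)\to\bigoplus_{S(z)=c}C^k(z)\to B^{k+1}(c^+)\to\cdots.
\end{equation}
We say that $u\in B(c)$ is \emph{nonzero at $z$} if its image in $C^*(z)$ is nonzero. Near $z$ there are smooth coordinates in which
\begin{equation}\label{eq:split}
 S=c-|v_-|^2+|v_+|^2+h(v_0).
\end{equation}
Here $v_-\in\R^{i(z)}$, and $h$ is the Lyapunov--Schmidt reduction of $S-c$ to the kernel of the Hessian $Q_z$. Moreover $C^k(z)\cong C^{k-i(z)}(h)$. In particular, $C^k(z)=0$ unless
\[
 i(z)\le k\le i^+(z):=i(z)+\nu(z).
\]

\subsection{Indices of iterated chords}

Fix $y$. A parallel frame along $y$ is even and $2\tau$-periodic. In this frame the second variation with fixed duration is
\[
 q(\xi)=\int\bigl(|\dot\xi|^2-\langle A(t)\xi,\xi\rangle\bigr)dt,
\]
where $A$ is symmetric, even and $2\tau$-periodic. Write $\beta=\beta_y$, and let $\beta^+(\theta)$ be the corresponding index plus nullity. The nullity is zero unless $e^{i\theta}$ is a Floquet multiplier, and $\beta$ is locally constant away from these finitely many angles. The mean index is
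\[
 \hat\imath_y=\frac1{2\pi}\int_0^\pi\beta(\theta)\,d\theta.
\]
The next lemma adapts the arguments of Bott~\cite{Bott} and Gromoll and Meyer~\cite{GM2}; compare \cite{LZ1,GL1}.

\begin{lemma}\label{lem:bott}
\begin{enumerate}
\item For odd $m$,
\begin{equation}\label{eq:bott}
 i^+(y^m)=i^+(y^1)+\sum_{0<k<m/2}\beta^+(2\pi k/m).
\end{equation}
For all $m$, both $i(y^m)$ and $i^+(y^m)$ differ from $m\hat\imath_y$ by a bounded amount.
\item The numbers $\dim C^*(y^m)$ are bounded, and so is the function $b$.
\item $\dim C^*(y^{2m})\equiv\dim C^*(y^m)\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Describe a path near $y^m$ as $s\mapsto\exp_{y(s)}\xi(s)$, $0\le s\le m\tau$, traversed in time $e^\lambda m\tau$. Extend $\xi$ to an even $2m\tau$-periodic field, and let $H_m$ be the space of these pairs $(\xi,\lambda)$. In this chart the action is
\[
 f_m(\xi,\lambda)=\frac12\int_0^{2m\tau}\mathcal L(s,\xi,\xi',\lambda)\,ds,
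\]
where $\mathcal L$ is $2\tau$-periodic in $s$ and independent of $m$.

Decompose the complexified fields under the shift by $2\tau$. The invariant fields, together with $\lambda$, contribute the Hessian at $y^1$. Evenness pairs the components with angles $\pm2\pi k/m$. For $0<k<m/2$, such a pair contributes one copy of $q$ on the fields with twist $2\pi k/m$. For even $m$ there is one more summand, consisting of the even antiperiodic fields, whose index and nullity do not depend on $m$. This proves (i).

If $d$ divides $m$, then $H_d\subset H_m$ and $f_m|_{H_d}=(m/d)f_d$. At points of $H_d$, the differential $df_m$ vanishes on the fields whose average over the shifts by $2d\tau$ is zero. Carry out the Lyapunov--Schmidt reductions with $L^2$-orthogonal complements. Then the solution for $y^d$ also solves the problem for $y^m$. Hence the reduced functions satisfy
\begin{equation}\label{eq:reduced}
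 h_m|_{\ker Q_{y^d}}=(m/d)h_d.
\end{equation}

Let $d$ be the least common multiple of the orders of the Floquet multipliers that are $m$-th roots of unity. The decomposition above gives $\nu(y^m)=\nu(y^d)$. Since $d$ takes finitely many values, \eqref{eq:reduced} bounds $\dim C^*(y^m)$. By Lemma~\ref{lem:basic}(i), $B(t)$ injects into $H^*(\Omega^{<t+C_0},\Omega^{<t})$. Only a bounded number of chords contribute to this group, so (ii) follows.

Finally, $h_{2m}$ is invariant under the shift by $2m\tau$, and restricts to $2h_m$ on the fixed subspace. The total dimension of the critical groups is congruent mod $2$ to the local degree of the gradient. After a small invariant Morse perturbation, the critical points off the fixed subspace occur in pairs. This proves (iii).
\end{proof}

Let $\eta$ be the derivative of the curve $s\mapsto y|_{[0,s]}$ in $\Omega$ at $s=m\tau$. The action of $y|_{[0,s]}$ is $\int_0^s|\dot y|^2$. Its first variation with fixed duration is $\langle\dot y(s),\xi(s)\rangle$. Differentiating in $s$ gives
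\begin{equation}\label{eq:eta}
 Q_{y^m}(\eta,\eta)=0,\qquad
 Q_{y^m}(\eta,\xi)=\langle\nabla U(y(m\tau)),\xi(m\tau)\rangle .
\end{equation}
So $\eta$ is isotropic but is not in the kernel. This property of velocity fields cut off at a turning point was used by Duan and Wu~\cite[Lemma~2.7]{DW} in the fixed period problem.

Now cut $z''=y^{m+m'}$ at the fraction $s_0=m/(m+m')$ of its duration. This gives two chords $z=y^m$ and $z'$. Let $N$ be a finite-dimensional space of smooth variations of $z''$. Cutting the path with chart coordinate $v\in N$ at the fraction $s$ defines a smooth map into $\Omega\times\Omega$. Let $L$ be its derivative at $(v,s)=(0,s_0)$. Call a subspace $W$ \emph{admissible for $z$} if $Q_z$ is positive on $W\setminus\ker Q_z$.

\begin{lemma}\label{lem:cut}
The map $L$ is injective on $N\oplus\R$. If $Q_{z''}$ is negative definite on $N$, and $W,W'$ are admissible for $z,z'$, then $L^{-1}(W\times W')=0$. Consequently
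\begin{equation}\label{eq:subadd}
 i(z'')\le i(z)+i(z')-1,\qquad i^+(z'')\le i^+(z)+i^+(z')-1.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $L(v,a)=0$. The durations of both pieces are stationary, which forces $a=0$, and then $v=0$. Since the action is additive and $z,z'$ are critical,
\[
 (Q_z\oplus Q_{z'})(L(v,a))=Q_{z''}(v).
\]
In the negative definite case, $L(v,a)\in W\times W'$ therefore implies $v=0$. The first component of $L(0,a)$ is a multiple of $\eta$, nonzero if $a\ne0$. By \eqref{eq:eta} it does not belong to $W$. Hence $a=0$.

The $L^2$-eigenvectors of $Q_{z''}$ are smooth. For the first inequality in \eqref{eq:subadd}, let $N$ be spanned by those with negative eigenvalue, and choose $W,W'$ of codimensions $i(z),i(z')$. For the second, let $N$ be spanned by those with nonpositive eigenvalue. Then $L(N\oplus\R)$ is a nonpositive subspace of dimension $i^+(z'')+1$.
\end{proof}

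\begin{lemma}\label{lem:growth}
We have $\hat\imath_y\ge1$, $\ i(y^m)\ge m\hat\imath_y+1$, and $i(y^1)\le\beta(0+)$.
\end{lemma}

\begin{proof}
If $e^{i\theta}$ is not a Floquet multiplier, the twisted form is nondegenerate. Every nonpositive subspace then has dimension at most $\beta(\theta)$. The Jacobi field $\dot y$, cut off to $[0,\tau]$ and to $[\tau,2\tau]$, spans an isotropic plane. Hence $\beta(\theta)\ge2$, and $\hat\imath_y\ge1$.

The chord $y^{km}$ consists of $k$ pieces, each equal to $y^m$ or to its reverse. By \eqref{eq:subadd}, $i(y^{km})-1\le k(i(y^m)-1)$. Divide by $k$ and let $k\to\infty$ to get the second inequality.

Let $H'$ consist of the fields on $[0,\tau]$ with $\xi(\tau)\perp\nabla U(y(\tau))$. By \eqref{eq:eta}, the $Q_{y^1}$-orthogonal complement of $\eta$ is $H'\oplus\R\eta$, and there $Q_{y^1}(\xi+a\eta)=q(\xi)$. So $q$ is negative definite on a subspace of $H'$ of dimension $i(y^1)-1$. For $\xi$ in its complexification, put $\xi^\theta(t)=e^{i\theta t/2\tau}\xi(|t|)$ on $[-\tau,\tau]$. These fields have twist $\theta$, and they form a negative definite space for small $\theta>0$. The field $\dot y|_{[-\tau,\tau]}$ vanishes at both ends, so it satisfies every twisted boundary condition. Integration by parts shows that it is isotropic and $q$-orthogonal to every $\xi^\theta$. We obtain a nonpositive subspace of dimension $i(y^1)$.
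\end{proof}

\subsection{Recurrence times}

The following is a version of the common index jump of Long and Zhu~\cite{LongZhu} and Liu and Zhang~\cite{LZ1}. Let $\theta_1<\dots<\theta_s$ be the angles in $(0,\pi)$ of the Floquet multipliers of $y$ on the unit circle. Let $\beta_0,\dots,\beta_s$ be the values of $\beta$ on the complementary intervals, so that $\beta_0=\beta(0+)$.

An even integer $m>0$ is \emph{$\delta$-recurrent} if there are integers $k_1,\dots,k_s$ with $|m\theta_j/2\pi-k_j|<\delta$. Put $k_0=0$, $k_{s+1}=m/2$, and
\[
 R(m)=\sum_{j=0}^s\beta_j(k_{j+1}-k_j).
\]
For small $\delta$, the function $R$ is additive, and $|R(m)-m\hat\imath_y|\le C\delta<1/2$.

\begin{lemma}\label{lem:recurrence}
If $\delta$ is small and $m$ is a large $\delta$-recurrent integer, then
\[
 i^+(y^l)\le R(m)\ \ (l<m),\qquad
 i(y^m)\ge R(m)+1,\qquad
 i(y^l)\ge R(m)+2\ \ (l>m).
\]
\end{lemma}

\begin{proof}
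The last two inequalities follow from Lemma~\ref{lem:growth}.

Fix a small $\delta_1$. For every $\delta_1$-recurrent $m$, the number $(m-1)\theta_j/2\pi$ lies strictly between $k_j-1$ and $k_j$. Thus the sum in \eqref{eq:bott} for $m-1$ equals $R(m)-\beta_0$. Since $y$ is not flat,
\begin{equation}\label{eq:one}
 i^+(y^{m-1})=R(m)-\beta_0+i^+(y^1)\le R(m).
\end{equation}
As $m-1$ is odd, the same bound holds for $\bar y^{m-1}$.

By Lemma~\ref{lem:bott}(i) there is $j_0$, independent of $m$, such that $i^+(y^{m-j})\le R(m)$ for $j\ge j_0$. Fix a $(\delta_1/2j_0)$-recurrent $m_0$, and let $m>j_0m_0$ be $(\delta_1/2)$-recurrent. For $1\le j<j_0$, the integer $m_1=m-(j-1)m_0$ is $\delta_1$-recurrent. Cut $y^{m-j}$ into $j-1$ chords of $m_0-1$ half-periods and one of $m_1-1$ half-periods. Then \eqref{eq:subadd} and \eqref{eq:one} give
\[
 i^+(y^{m-j})\le(j-1)R(m_0)+R(m_1)=R(m).\qedhere
\]
\end{proof}

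Let $\cG_\delta$ be the set of $T>0$ such that every $y$ has a $\delta$-recurrent integer $m_y$ with
\[
 0<m_ya_y-T<\delta.
\]
We write $R_y=R(m_y)$. Clearly $\cG_\delta+\cG_{\delta'}\subset\cG_{\delta+\delta'}$, with $m_y$ and $R_y$ adding.

The set $\cG_\delta$ is relatively dense in $(0,\infty)$, that is, it meets every sufficiently long interval. Indeed, consider the linear flow on a torus with the frequencies $1/2a_y$ and $\theta_j/2\pi a_y$, for all $y$ and $j$. Its return times $t$ to a small neighborhood of zero are relatively dense, and $t-\delta/2\in\cG_\delta$ for every large return time.

\begin{lemma}\label{lem:gap}
There are $\delta_0,T_*>0$ such that, for $T\in\cG_{\delta_0}$ with $T\ge T_*$, the inequalities of Lemma~\ref{lem:recurrence} hold for every $m_y$, and the following are true.
\begin{enumerate}
\item The map $B^{R_y+1}(c)\to B^{R_y+1}(T)$ is injective for every $y$ and $T\le c\le T+\delta_0$.
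\item Let $0\ne u\in B^k(T)$. Then there is $y$ with $k=R_y+1=i(y^{m_y})$ such that $u$ is the restriction of a class in $B(m_ya_y)$ which is nonzero at $y^{m_y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta_0<a_*$ small, and put $\mu_y=\hat\imath_y/a_y$. Then $|R_y-\mu_yT|<1/2$, so $R_y$ depends only on $\mu_y$ and $T$. Consider the chords with action within $C_0$ of $T$. The critical groups of those belonging to $y$ lie within a bounded distance of the degree $R_y$. For large $T$, the ranges belonging to different values of $\mu_y$ are therefore far apart.

The chords with action in $[T,c)$ have the form $\tilde y^{\,m_{\tilde y}}$. If $\mu_{\tilde y}=\mu_y$, their index is at least $R_y+1$. So none of them has a critical group in degree $R_y$, and (i) follows from \eqref{eq:les}.

For (ii), let $c$ be the largest level to which $u$ lifts. By Lemma~\ref{lem:basic}(i), $c<T+C_0$. By \eqref{eq:les}, a lift of $u$ is nonzero at some chord $y^m$ of action $c$. Here $m\ge m_y$, so
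\[
 k\ge i(y^m)\ge R_y+1.
\]
On the other hand, $u$ restricts to zero in $B(T-C_0)$. Hence some chord with action in $[T-C_0,T)$ has a nonzero critical group in degree $k-1$. Its orbit has the same ratio $\mu_y$, so Lemma~\ref{lem:recurrence} gives $k-1\le R_y$. Thus $k=i(y^m)=R_y+1$, and this forces $m=m_y$.
\end{proof}

\subsection{A product by cutting paths}

We use the construction of Goresky and Hingston~\cite{GH}, which is simpler when the endpoints are free. Let $\Delta^{k-1}$ be the simplex of tuples $s_1,\dots,s_k\ge0$ with sum $1$. The map
\[
 \cut_k:\bOm\times\Delta^{k-1}\to\bOm^{\,k}
\]
cuts a path of duration $T$ into consecutive pieces of durations $s_jT$. Let $t_1,\dots,t_k>0$. If $S(\gamma)<\sum t_j$, or if some $s_j$ vanishes, then for some $j$ the $j$-th piece has action less than $t_j$. For $u_j\in B(t_j)$ we can therefore define $u_1\cdots u_k\in B(\sum t_j)$ by
\[
 \cut_k^*(u_1\times\dots\times u_k)=(u_1\cdots u_k)\times[\Delta^{k-1}],
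\]
where $[\Delta^{k-1}]$ generates $H^{k-1}(\Delta^{k-1},\partial\Delta^{k-1})$.

Cutting one of the pieces again gives a map $\Delta^{k-1}\times\Delta^{l-1}\to\Delta^{k+l-2}$ of degree one. Hence the product is associative. It commutes with restriction maps, and
\[
 \deg(uv)=\deg u+\deg v-1,\qquad \kappa^*(uv)=\kappa^*v\cdot\kappa^*u.
\]

\begin{lemma}\label{lem:local}
Let $z''$ be cut into chords $z,z'$ of actions $c,c'$, and suppose $i(z'')=i(z)+i(z')-1$. Let $u\in B^{i(z)}(c)$ be nonzero at $z$, and let $u'\in B^{i(z')}(c')$ be nonzero at $z'$. Then $uu'$ is nonzero at $z''$.
\end{lemma}

\begin{proof}
Since $C^{i(z)}(z)\ne0$, the function $h$ in \eqref{eq:split} has a strict local minimum at $0$. Take a neighborhood $O$ of $z$ which is a product of balls in $v_\pm$ and a small sublevel component of $h$. Contracting $v_+$, and then $v_0$, shows that $(O,O\cap\Omega^{<c})$ is homotopy equivalent, by the projection $v_-$, to a ball relative to the complement of its center. Thus $u|_O$ is the pullback by $v_-$ of the generator of $H^{i(z)}(\R^{i(z)},\R^{i(z)}\setminus0)$. The same holds for $u'$ and the coordinate $v_-'$ near $z'$.

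Let $\mathbb D$ be a small disk of smooth paths centered at $z''$, of dimension $i(z'')$, in a negative definite subspace of the Hessian. Then $S<c+c'$ on $\mathbb D\setminus\{z''\}$. The value of $uu'$ on $\mathbb D$ is the value of $\cut_2^*(u\times u')$ on $\mathbb D\times\Delta^1$.

Suppose that the two pieces of a path in $\mathbb D$ have actions at least $c$ and $c'$. Then the path is $z''$. Since $\int_0^s|\dot y|^2$ is strictly increasing, the cut is at $s_0$. By excision, the value in question is the mod~$2$ local degree of $(v_-,v_-')\circ\cut_2$ at this single point. The tangent spaces of $\{v_-=0\}$ and $\{v_-'=0\}$ are admissible. By Lemma~\ref{lem:cut}, the derivative of this map is injective, hence invertible by dimension. So the value is $1$.
\end{proof}

\subsection{Time reversal and descent}

Let $\cE(t)=H^*_{\Z/2}(\bOm,\bOm^{<t})$ be the Borel cohomology for the involution $\kappa$. It is a graded module over $\F[w]$, with $\deg w=1$. There is a Gysin sequence
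\begin{equation}\label{eq:gysin}
 \cdots\to\cE(t)\xrightarrow{\,w\,}\cE(t)\xrightarrow{\,\pi\,}B(t)\to\cE(t)\xrightarrow{\,w\,}\cE(t)\to\cdots,
\end{equation}
and $\kappa^*$ fixes the image of $\pi$. The doubling map $\gamma\mapsto\gamma*\kappa\gamma$ doubles the action and takes values in the fixed set of $\kappa$. It induces an $\F[w]$-linear map
\[
 \Lambda:\cE(2t)\to B(t)[w].
\]

For $u\in B^k(s)$ put $\St(u)=\sum_jw^{k-j}\Sq^ju$. Extend the product $\F[w]$-bilinearly. The Cartan formula gives
\begin{equation}\label{eq:cartan}
 \St(u)\St(v)=w\St(uv).
\end{equation}
Let $\Z/2$ act on $\bOm^{\,2}$ by $(\gamma_1,\gamma_2)\mapsto(\kappa\gamma_2,\kappa\gamma_1)$. Steenrod's external square~\cite{SE} provides an equivariant class $\mathsf P(u)$ of the pair $(\bOm,\bOm^{<s})^2$. Its underlying ordinary class is $u\times\kappa^*u$, and its pullback by $\gamma\mapsto(\gamma,\kappa\gamma)$ is $\St(u)$.

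The maps $\cut_k$ are equivariant if the involution also reverses the order of the $s_j$ and of the pieces. Let $\omega_k$ be the equivariant Thom class of $(\Delta^k,\partial\Delta^k)$. Define $u^{[2]}\in\cE(2s)$ and an $\F[w]$-linear map $\Theta_u:\cE(2t)\to\cE(2t+2s)$ by
\[
 \cut_2^*\mathsf P(u)=u^{[2]}\,\omega_1,\qquad
 \cut_3^*(\mathsf P(u)\times Z)=\Theta_u(Z)\,\omega_2.
\]
In the second formula, $\mathsf P(u)$ is placed on the two outer factors. These operations satisfy
\begin{equation}\label{eq:ops}
 w\Lambda u^{[2]}=\St(u),\qquad
 w\Lambda\Theta_uZ=\St(u)\cdot\Lambda Z,\qquad
 \pi\Theta_uZ=u\cdot\pi Z\cdot\kappa^*u.
\end{equation}
For the first identity, restrict to doubled paths and to the midpoint of $\Delta^1$, where $\omega_1$ becomes $w$. For the second, restrict to doubled paths and to the segment $\{s_1=s_3\}\subset\Delta^2$, where $\omega_2$ becomes $w[\Delta^1]$. On this segment the three pieces are $\gamma_1$, $\gamma_2*\kappa\gamma_2$ and $\kappa\gamma_1$, where $(\gamma_1,\gamma_2)$ is a cut of $\gamma$. The third identity follows by forgetting the action.

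Call a level $s$ \emph{stable} if $b(s/2)=b(s)$. The next lemma is the Smith inequality. For its Floer-theoretic forms see \cite{Seidel,Shelukhin} and \cite[Theorem~C]{GL1}.

\begin{lemma}\label{lem:smith}
We have $b(t)\le b(2t)$. If $2t$ is stable, then $\cE(2t)$ is torsion-free, $\Lambda$ is injective on it, and $\kappa^*$ is the identity on $B(2t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gysin}, $\cE(2t)/w\cE(2t)$ is finite-dimensional, so $\cE(2t)$ is finitely generated. If it has rank $r$ and $r'$ cyclic torsion summands, then
\begin{equation}\label{eq:rank}
 b(2t)=r+2r'.
\end{equation}
Let $u$ run through a homogeneous basis of $B(t)$. The elements $\St(u)$ are independent over $\F[w]$, because $\St(u)-w^{\deg u}u$ involves only classes of $B(t)$ of higher degree. By \eqref{eq:ops}, the image of $\Lambda$ has rank $b(t)$. Hence $b(t)\le r\le b(2t)$.

If equality holds, then $r'=0$ and $\Lambda$ is injective. By \eqref{eq:gysin}, $\pi$ is then onto.
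\end{proof}

A set $\cU\subset B(s)$ of homogeneous classes is \emph{faithful at $t$} if no nonzero $v\in B(t)$ satisfies $uv=0$ for all $u\in\cU$. It suffices to test homogeneous $v$.

\begin{lemma}\label{lem:descent}
Let $\cU\subset B(s)$, and suppose that $2t+s$ and $2t+2s$ are stable. If $\{u^2:u\in\cU\}$ is faithful at $2t$, then $b(t)=b(2t)$ and $\cU$ is faithful at $t$.
\end{lemma}

\begin{proof}
Let $u\in\cU$ and $v\in B(2t)$. By Lemma~\ref{lem:smith}, $\kappa^*$ fixes both $uv$ and $uv\cdot\kappa^*u$. Therefore
\[
 uv\cdot\kappa^*u=\kappa^*(uv\cdot\kappa^*u)=u\cdot\kappa^*(uv)=u^2v.
\]
Hence $\pi\Theta_uZ=u^2\,\pi Z$ for $Z\in\cE(2t)$.

We claim that the maps $\Theta_u$ have no common kernel. Let $Z\ne0$ be homogeneous, and write $Z=w^jZ'$ with $Z'\notin w\cE(2t)$. Then $\pi Z'\ne0$, so $u^2\,\pi Z'\ne0$ for some $u\in\cU$. Thus $\Theta_uZ'\ne0$. Since $\cE(2t+2s)$ is torsion-free, $\Theta_uZ\ne0$. The map $\Lambda$ is injective on $\cE(2t+2s)$, so \eqref{eq:ops} now gives
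\begin{equation}\label{eq:joint}
 \St(u)\cdot\Lambda Z=0\ \text{ for all }u\in\cU\quad\Longrightarrow\quad Z=0.
\end{equation}

In particular, $\Lambda$ embeds $\cE(2t)$ in a free module of rank $b(t)$. By \eqref{eq:rank}, $b(2t)\le b(t)$, and so equality holds.

Finally, let $v\in B(t)$ be homogeneous with $uv=0$ for all $u\in\cU$. By \eqref{eq:cartan} and \eqref{eq:ops},
\[
 w\St(u)\cdot\Lambda v^{[2]}=\St(u)\St(v)=w\St(uv)=0.
\]
Then \eqref{eq:joint} gives $v^{[2]}=0$. Hence $\St(v)=0$, and $v=0$.
\end{proof}

\section{Proof of Theorem 1.1}\label{sec:proof}

The main step does not use the symmetry of the well.

\begin{proposition}\label{prop:rank}
Assume \textup{(V2)} and \textup{(V3)}, and suppose that $D$ contains finitely many brake orbits. Then $b(t)=1$ for all $t>0$. Let $d(t)$ be the degree in which $B(t)$ is nonzero. There are $0<\delta<t_0<a_*$ and $T\in\cG_\delta$ such that
\begin{equation}\label{eq:jump}
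 d(T+t_0)=d(T)+n.
\end{equation}
\end{proposition}

Its proof occupies the next two subsections.

\subsection{Multipliers at recurrence times}

For $T\in\cG_{\delta_0}$ with $T\ge T_*$, let $\Pi(T)$ be the set of those $y$ for which $i(y^{m_y})=R_y+1$ and some class in $B^{R_y+1}(m_ya_y)$ is nonzero at $y^{m_y}$. There are only finitely many possibilities for $\Pi(T)$.

\begin{lemma}\label{lem:multiplier}
Let $T\in\cG_\delta$ and $T'\in\cG_{\delta'}$ be at least $T_*$, and suppose $\Pi(T)=\Pi(T')$. Let $J\ge1$ satisfy $J\delta+\delta'\le\delta_0$. Then the set $\{e^J:e\in B(T)\text{ homogeneous}\}$ is faithful at $T'$.
\end{lemma}

\begin{proof}
Let $v\in B(T')$ be nonzero and homogeneous. Lemma~\ref{lem:gap}(ii) gives $y\in\Pi(T')$ and a lift $\tilde v\in B^{R'+1}(m'a_y)$ which is nonzero at $y^{m'}$. Here $m',R'$ are the integers attached to $y$ and $T'$. Let $m,R$ be those attached to $y$ and $T$. Since $y\in\Pi(T)$, some $\tilde e\in B^{R+1}(ma_y)$ is nonzero at $y^m$.

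The integer $m$ is even, so $y^{jm+m'}$ consists of $y^m$ followed by $y^{(j-1)m+m'}$. For $j\le J$ we have $jT+T'\in\cG_{\delta_0}$. Lemma~\ref{lem:recurrence} and \eqref{eq:subadd} therefore give, by induction,
\[
 i(y^{jm+m'})=jR+R'+1.
\]
Applying Lemma~\ref{lem:local} $J$ times, we find that $\tilde e^{\,J}\tilde v$ is nonzero at $y^{Jm+m'}$. By Lemma~\ref{lem:gap}(i), its restriction to $B(JT+T')$ is nonzero. This restriction is $e^Jv$, where $e\in B(T)$ is the restriction of $\tilde e$.
\end{proof}

\subsection{Descent to small levels}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
By Lemma~\ref{lem:bott}, $b$ has a maximum $b_{\max}$, which it attains on an open interval $I_0$. By Lemma~\ref{lem:smith}, $b=b_{\max}$ on $2^jI_0$ for all $j\ge0$. Choose $j_0$ such that
\[
 I:=2^{-j_0}I_0=(\alpha,\alpha+2\lambda)\subset(0,a_*).
\]
For $j>j_0$, every level in $2^jI$ is stable and has $b=b_{\max}$.

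Each $\cG_\delta$ is relatively dense. So there are $\delta_l\to0$, integers $k_l>j_0$ with $k_l\to\infty$, and
\[
 T_l\in\cG_{\delta_l}\cap2^{k_l}(\alpha,\alpha+\lambda).
\]
Passing to a subsequence, we may assume that $\delta_l\le\delta_0/2$, that $T_l\ge T_*$, and that $\Pi(T_l)$ is constant. Write the first term as $T'=2^kt_0$, with $t_0\in I$. Then choose a later term $T=T_l$ such that
\[
 2^k\delta_l\le\delta_0/2,\qquad \delta_l<t_0,\qquad 2^{k_l}\lambda>2t_0.
\]
The last condition puts $T+t_0$ and $T+2t_0$ in $2^{k_l}I$. Hence
\begin{equation}\label{eq:stable}
 2^j(T+2t_0)\ \text{ and }\ 2^{j+1}(T+t_0)\ \text{ are stable for all }j\ge0.
\end{equation}

Let $\cU_j=\{e^{2^j}:e\in B(T)\text{ homogeneous}\}\subset B(2^jT)$. By Lemma~\ref{lem:multiplier}, $\cU_k$ is faithful at $2^kt_0$. Apply Lemma~\ref{lem:descent} successively for $j=k-1,\dots,0$, with
\[
 s=2^jT,\qquad t=2^jt_0,\qquad \cU=\cU_j.
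\]
Its stability hypotheses are exactly \eqref{eq:stable}. We conclude that $b(t_0)=b(T')=b_{\max}$ and that $\cU_0$ is faithful at $t_0$.

Since $t_0<a_*$, Lemma~\ref{lem:basic}(ii) shows that $B(t_0)$ is spanned by one class $v$ of degree $n+1$. So $b_{\max}=1$. The Smith inequality, applied from small levels upwards, gives $b\ge1$ everywhere. Thus $b\equiv1$.

Finally, faithfulness gives $ev\ne0$ for the generator $e$ of $B(T)$. This product lies in $B(T+t_0)$ and has degree $d(T)+n$, which is \eqref{eq:jump}.
\end{proof}

\subsection{Counting and completion of the proof}

With Proposition~\ref{prop:rank} in hand, the count follows the pattern of \cite[Section~7]{GL1}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are finitely many brake orbits. Because $\nabla V(0)=0$, the origin is not on $\partial D$. Hence $\sigma$ acts freely on the set of chords. It preserves actions and critical groups.

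Call a critical value $c$ \emph{visible} if some chord of action $c$ has a nonzero critical group. In \eqref{eq:les}, both $B(c)$ and $B(c^+)$ are one-dimensional. If $c$ is not visible, then $d(c^+)=d(c)$. If it is visible, the restriction map is zero. The sum of the critical groups then has dimension two, with generators in degrees $d(c)$ and $d(c^+)-1$. The free action of $\sigma$ makes its dimension even in each degree. Thus, at a visible value,
\begin{equation}\label{eq:step}
 d(c^+)=d(c)+1.
\end{equation}
Moreover, exactly two chords $z$ and $\sigma z$ of action $c$ have nonzero critical groups. Each group is one-dimensional, of degree $d(c)$.

We claim that $y$ is symmetric whenever $C^*(y^m)\ne0$ for some $m$. This group is one-dimensional, so by Lemma~\ref{lem:bott}(iii) we may assume that $m$ is odd. The chords $y^m$, $\kappa y^m$, $\sigma y^m$ and $\sigma\kappa y^m$ then have the same action and nonzero critical groups. Their initial points are $y(0)$, $y(\tau)$, $-y(0)$ and $-y(\tau)$. At most two of them can be different, so $y(\tau)=-y(0)$. Uniqueness for \eqref{eq:system} gives $y(t+\tau)=-y(t)$, as claimed.

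By \eqref{eq:jump} and \eqref{eq:step}, the interval $[T,T+t_0)$ contains exactly $n$ visible values. Its length is less than $a_*$, so it contains at most one multiple of each $a_y$. These values therefore belong to $n$ different brake orbits, all of them symmetric. This proves (i).

If $\nu(y^1)=0$, then $C^*(y^1)\ne0$. So $y$ is symmetric, and $i(y^1)=d(a_y)$. By \eqref{eq:step} the function $d$ is nondecreasing, and it starts at $n+1$. This proves (ii).

Suppose finally that all chords are nondegenerate. Since $T\in\cG_\delta$ with $\delta<t_0$, every brake orbit has two chords $y^{m_y}$ and $\bar y^{m_y}$ with action in $[T,T+t_0)$. Both have nonzero critical groups. A visible value carries only two such chords, so different orbits give different visible values. There are exactly $n$ of these, which proves (iii).
\end{proof}

\begin{remark}\label{rem:scope}
Evenness enters only in the last subsection. Condition (V3) enters only in \eqref{eq:one}. It fails, for example, for the orbit on the first axis of $V(q)=q_1^2+(q_2^2+\dots+q_n^2)^2$ with the Euclidean metric. There $i(y^1)=\beta_y(0+)=2$ and $\nu(y^1)=n-1$. A flat orbit can carry cohomology in degrees too high for Lemma~\ref{lem:gap}, and our construction of multipliers then breaks down. We do not know whether Theorem~\ref{thm:main}(i) holds without (V3).
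\end{remark}

\end{document}
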